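\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,framed}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\rg}[1]{\mathring{#1}}

\begin{document}

\begin{center}
{\large T-dual horizons without isometries}\\[1em]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
M\'edevielle and Mohaupt have shown for two planar solutions that T-duality turns a
non-extremal Killing horizon into a singular interface between a type-II and a
type-II$^*$ theory. We characterise such interfaces without reference to a symmetry,
and classify them in the analytic category, keeping all bosonic fields of
ten-dimensional supergravity. They correspond one-to-one to geometric data on the
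interface, which contain 128 free functions of nine variables. The T-dual of every
analytic non-extremal type-II Killing horizon is included, and the type-II side always
determines the type-II$^*$ side. In contrast to the known rigidity of compact Cauchy
horizons, there are compact interfaces without any local Killing vector field. The
curvature has a universal pole, but the generalized metric is analytic and classical
winding strings pass through.
\end{abstract}

\tableofcontents

\section{Introduction}

T-duality relates string backgrounds whose Riemannian geometries can be very different.
An early example is that dualizing along the generator of a Killing horizon produces a
curvature singularity \cite{RV}. For type-II strings more than the geometry changes.
Spacelike T-duality takes type-IIA to type-IIB, whereas timelike T-duality takes it to
type-IIB$^*$, where the R-R kinetic terms have the opposite sign \cite{Hull}. The
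generator of a non-extremal horizon is spacelike on one side and timelike on the other,
so both dual theories appear in one configuration.

This was worked out by M\'edevielle and Mohaupt \cite{MM} for the planar
Reissner-Nordstr\"om solution and its type-II$^*$ counterpart. They found that curvature
and string coupling diverge at the image of the horizon, and related this to tensionless
strings. They left open whether the solution continues through the interface, which
would amount to a dynamical transition between the two theories. They also suggested
that their solutions might belong to a larger family with fewer isometries.

Some ingredients of an answer are known. Double field theory contains both type-II and
type-II$^*$ supergravity \cite{HKZ}, and it has no evident notion of a curvature
singularity, as was pointed out in connection with horizons in \cite{AB}. The negative
fundamental string has a type-II/II$^*$ interface \cite{DHJV}, where the generalized
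metric is regular \cite{Blair,BBO} and non-Riemannian in the sense of \cite{MP}. The
closest result to ours is that of Morand, Park and Park \cite{MPP}. For NS-NS
backgrounds of a certain block form they showed that a singular pure gauge $B$-field
makes the generalized metric regular, and they applied this to several explicit
solutions. Their examples, like those of \cite{MM,DHJV,Blair}, all have isometries.

This leaves the possibility that the interfaces of \cite{MM} are merely Killing horizons
described in unusual variables. There is a reason to suspect so. In vacuum gravity a
compact non-degenerate Cauchy horizon forces the existence of a Killing vector field
\cite{MI,Petersen}, and the analytic solutions near such a horizon are parametrized by
functions which are constant along its generators \cite{Moncrief,KP}.

In this paper we show that there is no such rigidity after T-duality. We isolate three
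local properties of the T-dual of a horizon, none of which involves a symmetry, and call
a hypersurface with these properties a {\em dual horizon}. Working in ten dimensions with
arbitrary NS-NS and R-R fields, we prove the following.
\begin{enumerate}
\item The T-dual of any analytic non-extremal type-II Killing horizon is a dual horizon.
\item Solutions near a dual horizon $\Sigma$ correspond one-to-one to data on $\Sigma$
subject to the constraints \eqref{constraints}. The data contain 128 free functions of
all nine coordinates of $\Sigma$. One side of $\Sigma$ is type-II and the other is
type-II$^*$. This is our main result.
\item There are compact dual horizons without any local Killing vector field. They cannot
be obtained from the Buscher rules.
\item At every dual horizon curvature and coupling diverge as in \cite{MM}, while the
generalized metric is analytic and classical winding strings cross.
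\end{enumerate}
These are statements about real analytic solutions of the classical two-derivative
equations in a neighbourhood of $\Sigma$. We do not control $\alpha'$- or loop
corrections.

The idea of prescribing data on a horizon is due to Moncrief \cite{Moncrief}, and our
packaging of the data into a Riemannian metric is modelled on \cite{KP}. Fuchsian methods
have been used before to construct Kasner-like singularities without symmetry
\cite{AR,DHRW,Klinger,FL}. Those solutions are defined on one side of the singularity,
whereas we need expansions which continue to a real solution on the other side.
Homogeneous cosmologies have been continued through a change of sign of Newton's constant
in \cite{Bars}.

Section 2 collects the field equations and an existence lemma. In Section 3 we dualize a
general horizon and define dual horizons. Section 4 derives the constraints on the data,
and Section 5 shows that they are sufficient. In Section 6 we study the singularity,
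construct solutions without isometries, and probe them with strings. Section 7 contains
our conclusions. Two technical steps and a check are given in the appendix.

\section{Background}

\subsection{Type-II and type-II$^*$ field equations}

We use the democratic formulation \cite{dem}, in the conventions of Section 2 of
\cite{CSW}. The fields are the string frame metric $g$, the dilaton $\phi$, the three-form
$H$, and the sum $F$ of all R-R field strengths, which is even for type-IIA and odd for
type-IIB. A dot between forms denotes their scalar product, normalized by $1/p!$ and
summed over degrees. The pseudo-action is
\begin{equation}\label{action}
S=\int \vol\,\Big[\psi\big(R+4|d\phi|^2-\tfrac12|H|^2\big)-\tfrac14|F|^2\Big]\;,
\qquad \psi=\pm e^{-2\phi}\;.
\end{equation}
For $\psi>0$ this is type-II supergravity. For $\psi<0$ the relative sign of the NS-NS and
R-R terms is reversed, which gives type-II$^*$ \cite{Hull,HKZ}. We take $\psi$ as the
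basic variable, so that both theories have the same equations. These are
\begin{equation}\label{RR}
dH=0\;,\qquad d_HF:=dF-H\wedge F=0\;,\qquad F_{(p)}=(-1)^{[p/2]}*F_{(10-p)}\;,
\end{equation}
together with the vanishing of
\begin{align}
\cE_{MN}&=R_{MN}+2\nabla_M\nabla_N\phi-\tfrac12\,\iota_MH\cdot\iota_NH
 -\tfrac1{4\psi}\,\iota_MF\cdot\iota_NF\;,\nonumber\\
\cB_{MN}&=\nabla^P(\psi H_{PMN})-\tfrac12\,F\cdot\iota_N\iota_MF\;,\label{NS}\\
\cD&=R+4\nabla^2\phi-4|d\phi|^2-\tfrac12|H|^2\;.\nonumber
\end{align}
If \eqref{RR} holds, then $|F|^2=0$, the R-R equations of \eqref{action} are satisfied, and
\[
\delta S=\int\vol\,\Big[-\psi\big(\cE^{MN}-\tfrac12g^{MN}\cD\big)\delta g_{MN}
+\cD\,\delta\psi+\tfrac12\cB^{MN}\delta B_{MN}\Big]\;.
\]
Invariance under $B$-field gauge transformations and diffeomorphisms then gives
\begin{equation}\label{noether}
\nabla^M\cB_{MN}=0\;,\qquad
2\nabla^M(\psi\,\cE_{MN})=\psi\,\partial_N\cD-\tfrac12H_{NPQ}\cB^{PQ}\;.
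\end{equation}

\subsection{A singular Cauchy-Kovalevskaya theorem}

We need the following statement, which for a single equation is due to G\'erard and Tahara
\cite{GT}. Appendix \ref{app:fuchs} contains a proof for systems.

\begin{framed}
\noindent{\bf Lemma.} Let $\Phi(x,Y)$ and $\cG(\tau,x,Y,\partial_xY)$ be analytic near the
origin, with $\Phi(x,0)=0$. Suppose that at $x=0$ no eigenvalue of
$J(x)=\partial_Y\Phi(x,0)$ is a positive integer. Then
\begin{equation}\label{fuchs}
\tau\,\partial_\tau Y=\Phi(x,Y)+\tau\,\cG(\tau,x,Y,\partial_xY)
\end{equation}
has exactly one analytic solution near $(\tau,x)=(0,0)$ with $Y(0,x)=0$.
\end{framed}

\section{Dualizing a general horizon (from type-IIA to type-IIB$^*$/IIB)}

\subsection{The dual solution}

Consider an analytic type-IIA solution, all of whose fields are invariant under a nowhere
vanishing Killing vector field $\xi$. (The argument for type-IIB is identical.) Put
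$Q=g(\xi,\xi)$, and assume that $\xi$ generates a non-extremal Killing horizon. There
$Q=0$ and $dQ=-2\kappa\,\xi^\flat$, with $\kappa\neq0$.

We work locally. Where $Q\ne0$ we set $\alpha=\xi^\flat/Q$ and decompose
\[
g=\bar g+Q\,\alpha^2\;,\qquad H=\bar H+\alpha\wedge\iota_\xi H\;,\qquad
F=\bar F+\alpha\wedge\iota_\xi F\;,
\]
with barred quantities living on the space of orbits. Let $z$ be the dual coordinate and
$\vartheta=dz+A$, where $A$ is a one-form on the space of orbits with $dA=\iota_\xi H$. For
$Q>0$ the type-II Buscher rules \cite{BHO,Hassan}, written covariantly as in
\cite{BEM,CG}, state that
\begin{equation}\label{buscher}
g'=\bar g+\frac{\vartheta^2}{Q}\;,\quad \psi'=Q\psi\;,\quad
H'=\bar H+\vartheta\wedge d\alpha\;,\quad F'=\iota_\xi F+\vartheta\wedge\bar F
\end{equation}
is a type-IIB solution. Its volume form obeys
\begin{equation}\label{volume}
\psi'\vol'=\pm\,\vartheta\wedge\iota_\xi(\psi\,\vol)\;,
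\end{equation}
with a sign fixed by the self-duality convention. We use the same formulae for $Q<0$. The
field equations are meromorphic identities, so they continue to hold. Since now
$\psi'<0$, we obtain a type-IIB$^*$ solution, in agreement with \cite{Hull}.

\subsection{Behaviour at the image of the horizon}

The inverse $\bar g^{-1}$ is the projection of $g^{-1}$ to the space of orbits, and is
therefore analytic at $Q=0$. So is $g'^{-1}$, which is the sum of $Q\,\partial_z^2$ and the
lift of $\bar g^{-1}$ to $\ker\vartheta$. The forms $H',F'$ seem to inherit a pole from
$\alpha$. We now show that the field equations remove it.

Let $X$ be tangent to the horizon. On a Killing horizon one has
$\nabla_X\xi\propto\xi$, $\mathrm{Ric}(\xi,\xi)=0$ and $X(\kappa)=-\mathrm{Ric}(X,\xi)$, see
Section 12.5 of \cite{Wald}. The first property and $\xi(\phi)=0$ give
$\nabla d\phi(X,\xi)=0$. Hence $\cE(\xi,\xi)=0$ becomes
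\[
\tfrac12|\iota_\xi H|^2+\tfrac1{4\psi}|\iota_\xi F|^2=0\;.
\]
The square-norm of a form annihilated by $\iota_\xi$ equals that of its restriction to a
spacelike cross-section. Both terms are thus non-negative, and on the horizon
\begin{equation}\label{noflux}
\xi^\flat\wedge\iota_\xi H=0\;,\qquad\xi^\flat\wedge\iota_\xi F=0\;.
\end{equation}
We can therefore write $\iota_\xi H=\xi^\flat\wedge\nu$ with $\iota_\xi\nu=0$. Then
$\iota_\xi H\cdot\iota_XH=\iota_\xi\nu\cdot\iota_X\nu=0$, and similarly for $F$. Now
$\cE(X,\xi)=0$ shows that $\kappa$ is constant. It follows that
\[
\alpha=\omega-\frac{dQ}{2\kappa Q}
\]
with $\omega$ analytic. Thus $d\alpha=d\omega$ is analytic, and by \eqref{noflux} so are
$\alpha\wedge\iota_\xi H$ and $\alpha\wedge\iota_\xi F$. This proves that $H'$ and $F'$ are
analytic.

On the horizon the gradient of $Q$ is proportional to $\xi$, so that $g'^{-1}(dQ,\cdot)=0$
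there. Finally, $dQ=-2\kappa(\xi^\flat-Q\omega)$ and $\omega(\xi)=1$ give
\[
g'^{-1}(dQ,dQ)=g^{-1}(dQ,dQ)=-4\kappa^2Q+O(Q^2)\;.
\]
Dropping primes, we record these properties and \eqref{volume} as a definition.

\begin{framed}
\noindent{\bf Definition.} Let $\Sigma$ be a connected hypersurface in an analytic
ten-manifold, whose complement carries a Lorentzian solution of \eqref{RR}, \eqref{NS}. We
call $\Sigma$ a {\em dual horizon} if
\begin{itemize}
\item[(i)] $g^{-1}$, $\psi$, $H$ and $F$ extend analytically across $\Sigma$;
\item[(ii)] $\psi$ and $|d\psi|^2$ have simple zeros along $\Sigma$, and
$g^{-1}(d\psi,\cdot)=0$ on $\Sigma$;
\item[(iii)] $\psi\,\vol$ extends to an analytic ten-form without zeros.
\end{itemize}
{\bf Theorem 1.} The T-dual of an analytic non-extremal type-II Killing horizon, with
respect to a generator which preserves all fields, is a dual horizon.
\end{framed}

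The sign of $\psi$ was only used to obtain \eqref{noflux}, and is irrelevant if $H=0$. Hence
Theorem 1 also covers type-II$^*$ horizons with $H=0$, such as that of the black hole in
Section 5 of \cite{MM}.

\section{Data on a dual horizon}

From now on $\Sigma$ is an arbitrary dual horizon, and no symmetry is assumed.

\subsection{Normal form}

In Appendix \ref{app:gauss} we show that there is a unique analytic function $\rho$ with a
simple zero along $\Sigma$ and $|d\rho|^2=-2\rho$. The vector field
$-g^{-1}(d\rho,\cdot)/2\rho$ is analytic and transverse to $\Sigma$. We use its flow to
identify a neighbourhood of $\Sigma$ with an open subset of $\mathbb{R}\times\Sigma$, so that
\[
g^{-1}=-2\rho\,\partial_\rho^2+h^{-1}(\rho)\;.
\]
The tensor $h^{-1}$ is analytic and is positive definite for $\rho>0$. By (iii) its
determinant has a simple zero at $\rho=0$. Hence $h^{-1}(0)$ has a one-dimensional kernel.
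It is spanned by a one-form $\theta$ on $\Sigma$, which we normalize by
$h^{-1}(\theta,\theta)=2\rho+O(\rho^2)$. This fixes $\theta$ up to sign. We assume that the
sign has been chosen globally, passing to a double cover if necessary.

Complete $\theta$ to a local coframe $(\theta,\epsilon^a)$, $a=1,\dots,8$, with dual frame
$(\epsilon_0,\epsilon_a)$. Define $s$ and $\beta^a$ by
\[
h^{-1}(\theta,\cdot)=2\rho\,e^{-2s}Z\;,\qquad Z=\epsilon_0-\beta^a\epsilon_a\;,
\]
and put $e^a=\epsilon^a+\beta^a\theta$. Then $h^{-1}(\theta,e^a)=0$, and
\begin{equation}\label{normal}
g=\frac{-d\rho^2+e^{2s}\theta^2}{2\rho}+\gamma_{ab}\,e^ae^b\;,\qquad\psi=2\rho\,w\;.
\end{equation}
Here $s,\beta,\gamma,w$ are analytic, $\gamma$ is positive definite, $w\neq0$, and $s=0$ on
$\Sigma$.

A ring will denote values on, or pull-backs to, $\Sigma$. The {\em data} of the dual horizon
are
\begin{equation}\label{data}
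\sigma=\theta^2+\rg\gamma_{ab}\,\rg e^a\rg e^b\;,\qquad\theta\;,\qquad\rg w\;,\qquad
\rg H\;,\qquad\rg F\;.
\end{equation}
They do not depend on the coframe, since $\sigma^{-1}=h^{-1}(0)+\rg Z\otimes\rg Z$. The
metric $\sigma$ is Riemannian, $\theta$ has unit length, and $\rg Z$ is its dual vector field.

\subsection{The field equations in normal form}

For $\rho>0$ we introduce proper time by $\rho=\tau^2/2$, and denote $\partial_\tau$ by an
overdot. Then $g=-d\tau^2+h$, and we orient $\Sigma$ by $\vol=d\tau\wedge\vol_h$. Write
\[
H=H_\Sigma+d\tau\wedge\dot B\;,\qquad H_\Sigma=\rg H+dB\;,\qquad
F=F_\Sigma+d\tau\wedge\hat F\;,
\]
where $B=\int_0^\rho\iota_{\partial_\rho}H\,d\rho$, and where $d$, when applied to a form on
a slice, acts along the slice.

Self-duality is equivalent to $\hat F=S_hF_\Sigma$. The operator $S_h$ defined by this
statement is the Hodge star of $h$ times a sign depending on the degree. It makes sense for
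any Riemannian metric on $\Sigma$, in particular for $\sigma$. Decompose
\begin{equation}\label{Fsplit}
F_\Sigma=\theta\wedge\chi+\tau\eta\;,\qquad\mbox{so that}\qquad
\hat F=\tau e^{-s}S_1\chi+e^s\,\theta\wedge S_2\eta\;.
\end{equation}
Here $\chi,\eta$ are sums of forms built from the $e^a$, and $S_1,S_2$ equal the Hodge star
of $\gamma$ up to signs.

Let $K=\frac12h^{-1}\dot h$, $\mu=\psi\sqrt h$ and $m=\dot\mu/\mu$, and let $D$ be the
Levi-Civita connection of $h$. The Gauss-Codazzi equations give
\begin{align}
\cE^i{}_j&=\dot K^i{}_j+mK^i{}_j+\mathrm{Ric}(h)^i{}_j+2D^iD_j\phi
 -\tfrac12\big(\iota^iH_\Sigma\cdot\iota_jH_\Sigma-\iota^i\dot B\cdot\iota_j\dot B\big)
 \nonumber\\
&\quad-\tfrac1{4\psi}\big(2\,\iota^iF_\Sigma\cdot\iota_jF_\Sigma-\delta^i_j|F_\Sigma|^2\big)\;,
 \label{Eij}\\
\cD&=2\dot m+m^2+\tr K^2+R(h)+4D^2\phi-4|D\phi|^2-\tfrac12|H_\Sigma|^2+\tfrac12|\dot B|^2\;,
 \label{Dil}\\
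\psi^{-1}\cB_{ij}&=-\ddot B_{ij}-m\dot B_{ij}+2K^k{}_i\dot B_{kj}+2K^k{}_j\dot B_{ik}
 +\psi^{-1}D^k(\psi H_{kij})\nonumber\\
&\quad-\tfrac1{2\psi}\big(F_\Sigma\cdot\iota_j\iota_iF_\Sigma
 -\hat F\cdot\iota_j\iota_i\hat F\big)\;,\label{Bij}\\
\cE_{\tau i}&=\psi^{-1}D_j(\psi K^j{}_i)-\partial_im-\tfrac12\dot B\cdot\iota_iH_\Sigma
 -\tfrac1{4\psi}\hat F\cdot\iota_iF_\Sigma\;.\label{Eti}
\end{align}
The equation $d_HF=0$ splits into $d_{H_\Sigma}F_\Sigma=0$ and
\begin{equation}\label{Fdot}
\dot F_\Sigma-\dot B\wedge F_\Sigma=d_{H_\Sigma}\hat F\;.
\end{equation}

By \eqref{normal} we have $\mu=\pm\tau e^u$, with $u$ analytic in $\rho$ and with the sign of
$w$. Differentiating $h=\tau^{-2}e^{2s}\theta^2+\gamma_{ab}e^ae^b$ we find
\begin{gather}
m=\frac1\tau+\dot u\;,\qquad K=-\frac1\tau\,Z\otimes\theta+P\;,\label{K}\\
P=\dot s\,Z\otimes\theta+\tfrac12\dot\beta^a\epsilon_a\otimes\theta
+\tfrac12\gamma^{ac}\dot\gamma_{cb}\,\epsilon_a\otimes e^b
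+\tfrac12\tau^2e^{-2s}\gamma_{ab}\dot\beta^a\,Z\otimes e^b\;.\nonumber
\end{gather}
We will also use the $h$-orthonormal frame
\begin{equation}\label{frame}
n=\tau e^{-s}Z\;,\qquad E_a=(\gamma^{-1/2})_a{}^b\,\epsilon_b\;.
\end{equation}

\subsection{Constraints on the data}

Pulling back \eqref{RR} gives $d\rg H=0$ and $d\rg F=\rg H\wedge\rg F$. Three further
arguments complete the list of constraints.

First, $\hat F/\tau=\iota_{\partial_\rho}F$ is analytic. By \eqref{Fsplit} this requires
$\eta=O(\tau)$, and therefore $\theta\wedge\rg F=0$.

Second, all terms in \eqref{Dil} other than $R(h)$ have a bounded sum as $\tau\to0$. Indeed
the double poles of $2\dot m+m^2+\tr K^2$ cancel, and $\dot u,\dot s=O(\tau)$. In terms of
the structure functions $[E_A,E_B]=c_{ABC}E_C$ of the frame \eqref{frame}, with $E_n=n$,
\[
R(h)=2E_A(c_{ABB})-c_{ABB}c_{ACC}-\tfrac14c_{ABC}c_{ABC}-\tfrac12c_{ABC}c_{ACB}\;.
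\]
The only unbounded structure function is $c_{abn}=-\tau^{-1}e^sd\theta(E_a,E_b)$. Hence
\[
R(h)=-\frac1{4\tau^2}\sum_{a,b}d\theta(E_a,E_b)^2+O(\tau^{-1})\;,
\]
and $\cD=0$ implies $\theta\wedge d\theta=0$.

Third, we compute the limit of $\mu\,\cE_{\tau i}$. Let $X$ be a compactly supported vector
field on $\Sigma$. After integration by parts, the first term of \eqref{Eti} contributes
$-\frac12\int\mu K^{jk}(\mathcal{L}_Xh)_{jk}$ to $\int\mu\,\cE_{\tau i}X^i$. Now
\[
\mu=\tau\rg w\sqrt\sigma+O(\tau^3)\;,\quad h=\tau^{-2}\theta^2+O(1)\;,\quad
K^{jk}=-\tfrac12\partial_\tau h^{jk}=-\tau C^{jk}+O(\tau^3)\;,
\]
where $C(\theta,\cdot)=\rg Z$. The contribution therefore tends to
\[
\int\sqrt\sigma\,\rg w\,(\mathcal{L}_X\theta)(\rg Z)
=-\int\sqrt\sigma\,\big[\rg w\,d\theta(\rg Z,X)+\theta(X)\,\mathrm{div}_\sigma(\rg w\rg Z)\big]\;.
\]
The second and third terms of \eqref{Eti} do not contribute in the limit. For the last one,
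\eqref{Fsplit} gives $\sqrt h\,\hat F\cdot\iota_iF_\Sigma\to\sqrt\sigma\,\theta_i\,
S_1\rg\chi\cdot\rg\chi$. Since $\rg\chi=\iota_{\rg Z}\rg F$ and $S_1\rg\chi=S_\sigma\rg F$,
\begin{equation}\label{limit}
\lim_{\tau\to0}\mu\,\cE_{\tau i}\,dx^i=-\sqrt\sigma\,\Big[\rg w\,\iota_{\rg Z}d\theta
+\Big(\mathrm{div}_\sigma(\rg w\rg Z)+\tfrac14S_\sigma\rg F\cdot\iota_{\rg Z}\rg F\Big)\theta\Big]\;.
\end{equation}
This formula uses only the form of the fields, and not the equations \eqref{NS}. On a
solution its two terms vanish separately, because $\iota_{\rg Z}d\theta$ annihilates $\rg Z$.
Combined with $\theta\wedge d\theta=0$, this shows that $\theta$ is closed. In summary, the
data of any dual horizon satisfy
\begin{framed}
\begin{equation}\label{constraints}
\begin{gathered}
d\theta=0\;,\qquad d\rg H=0\;,\qquad\theta\wedge\rg F=0\;,\qquad d\rg F=\rg H\wedge\rg F\;,\\
\mathrm{div}_\sigma(\rg w\rg Z)+\tfrac14\,S_\sigma\rg F\cdot\iota_{\rg Z}\rg F=0\;.
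\end{gathered}
\end{equation}
\end{framed}
None of these conditions requires $\rg Z$ to be a Killing vector field of $\sigma$.

\section{Constructing the solution from its data}

We now start from analytic data which satisfy \eqref{constraints}. Choose local coordinates
$(z,x^a)$ with $\theta=dz$, and take $\epsilon^a=dx^a$. The unknowns are
\[
U=(s,u,\beta^a,\gamma_{ab},B_{ij})
\]
and the components of $\chi$ and $\eta$ with respect to the $e^a$. They define the fields as
in Section 4, with $\psi=\pm\tau^2e^{u-s}/\sqrt{\det\gamma}$. Self-duality and $dH=0$ then hold
by construction. The data fix $\rg U$ and $\rg\chi$, with $\rg s=0$ and $\rg B=0$. We also
require $\dot U=0$ and $\eta=0$ at $\tau=0$, as is the case on any dual horizon.

\subsection{The evolution equations}

We first solve $\cE_{ij}=0$, $\cD=0$, $\cB_{ij}=0$ and \eqref{Fdot}. Define
\[
Y=\big(U-\rg U,\;\partial_iU-\partial_i\rg U,\;\chi-\rg\chi,\;\eta,\;\dot U\big)\;.
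\]
We call an expression {\em regular} if it is an analytic function of
$(\tau,z,x,Y,\partial_iY)$, regarded as independent variables, near $\tau=0$, $Y=0$,
$\partial_iY=0$. Equality up to regular terms is denoted by $\simeq$.

We use the frame $(Z,\partial_a)$ and label the direction $Z$ by $0$. As $\cE_{ij}$ is
symmetric, it suffices to impose its components $\cE^0{}_0$, $\cE^a{}_0$ and $\cE^a{}_b$. For a
symmetric tensor $T$,
\begin{equation}\label{convert}
T^0{}_0=T(n,n)\;,\quad T^a{}_b=\gamma^{ac}\,T(\partial_c,\partial_b)\;,\quad
T^a{}_0=\frac{e^s}{\tau}\,\gamma^{ab}\,T(n,\partial_b)\;.
\end{equation}
The same factor $e^s/\tau$ appears in the $(0,a)$ components of a two-form. There are three
kinds of terms in \eqref{Eij}--\eqref{Bij}.

{\em Terms involving $m$, $K$ or $\ddot B$.} From \eqref{K} and
$\dot Z=-\dot\beta^a\partial_a$ we obtain
\begin{align*}
\dot K+mK&=\dot P+\frac1\tau\big(P-\dot u\,Z\otimes\theta+\dot\beta^a\partial_a\otimes\theta\big)
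 +\dot uP\;,\\
2\dot m+m^2+\tr K^2&\simeq2\ddot u+\frac2\tau(\dot u-\dot s)\;,\\
\ddot B_{ij}+m\dot B_{ij}-2K^k{}_i\dot B_{kj}-2K^k{}_j\dot B_{ik}
&\simeq\Big(\ddot B+\frac1\tau\dot B+\frac2\tau\,\theta\wedge\iota_Z\dot B\Big)_{ij}\;.
\end{align*}
The second derivative produced by the last term of $P$ only enters $\cE^0{}_a$, which we do
not use.

{\em The other NS-NS terms.} Since $\theta$ is closed, the brackets $[E_a,E_b]$ and $[Z,E_a]$
lie in $\ker\theta$, and
\[
[n,E_a]=E_a(s)\,n+\tau e^{-s}[Z,E_a]\;.
\]
Thus the frame \eqref{frame} and its structure functions are polynomial in $\tau$. Spatial
derivatives of $\phi$ have no explicit $\tau$-dependence. It follows that the orthonormal
components of all these terms, including $\mathrm{Ric}(h)$, are regular and polynomial in
$\tau$. If we change the sign of $\tau$ at fixed $Y$, these tensors are unchanged, while
$n\to-n$. Their $(n,a)$ components are therefore odd in $\tau$, and remain regular after the
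division in \eqref{convert}.

{\em The R-R terms.} By \eqref{Fsplit},
$F_\Sigma=\tau\,(e^{-s}n^\flat\wedge\chi+\eta)$. The R-R terms are quadratic in $F_\Sigma$ and
are divided by $\psi=\tau^2w$. Hence their orthonormal components are quadratic in
$(\chi,\eta)$, with coefficients that depend on $U$ only. The $(n,a)$ components are odd under
reflection of $n$, and so contain one factor of $\chi$ and one of $\eta$. After the division in
\eqref{convert} they give terms $\tau^{-1}\Lambda(\chi,\eta)$, with $\Lambda$ bilinear and
analytic in $U$.

Finally consider \eqref{Fdot}. Its pull-back to the leaves $z=\mbox{const}$ is
\[
\eta+\tau\dot\eta-\tau\dot B\wedge\eta=\tau\,d_{H_\Sigma}(e^{-s}S_1\chi)\;.
\]
Its contraction with $Z$ expresses $\dot\chi$ by regular terms, since \eqref{Fsplit} contains
no negative powers of $\tau$. The evolution equations thus take the form
\begin{equation}\label{system}
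\begin{aligned}
\ddot s+\frac{\dot s-\dot u}\tau&\simeq0\;,&\qquad
\ddot u+\frac{\dot u-\dot s}\tau&\simeq0\;,\\
\ddot\gamma_{ab}+\frac{\dot\gamma_{ab}}\tau&\simeq0\;,&
\ddot\beta^a+\frac{3\dot\beta^a}\tau&\simeq\frac{\Lambda^a(\chi,\eta)}\tau\;,\\
\dot\chi\simeq0\;,\quad\dot\eta+\frac\eta\tau&\simeq0\;,&
\ddot B+\frac{\dot B+2\,\theta\wedge\iota_Z\dot B}\tau&\simeq\frac{\Lambda'(\chi,\eta)}\tau\;.
\end{aligned}
\end{equation}
Together with $\partial_\tau U=\dot U$ and $\partial_\tau(\partial_iU)=\partial_i\dot U$, this is
a system of the form \eqref{fuchs}.

The function $\Phi$ is linear in $(\eta,\dot U)$, and its Jacobian at $Y=0$ is block
triangular. We read off the eigenvalues of $-J$, using that $\theta\wedge\iota_Z$ is a
projector:
\[
\begin{array}{c|c|c|c|c|c}
U,\ \partial_iU,\ \chi&\eta&(\dot s,\dot u)&\dot\gamma&\dot\beta&\dot B\\\hline
0&1&0,\ 2&1&3&1,\ 3
\end{array}
\]
So $J$ has no positive eigenvalue, and the Lemma provides a unique analytic solution with
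$Y=0$ at $\tau=0$. The auxiliary variables $\partial_iU$ agree with the derivatives of $U$,
because the difference is independent of $\tau$ and vanishes initially.

The reflection $\tau\to-\tau$ preserves the ansatz and the volume form
$\tau^{-1}e^sd\tau\wedge\theta\wedge\vol_\gamma$. Hence $(U(-\tau),\chi(-\tau),-\eta(-\tau))$ is a
solution with the same initial values. By uniqueness $U$ and $\chi$ are even in $\tau$, and
$\eta$ is odd. Therefore $U$, $\chi$ and $\eta/\tau$ are analytic functions of $\rho$, and so
are $g^{-1}$, $\psi$, $H$ and $F$.

\subsection{The remaining equations}

Four equations remain. We verify them in turn, each using the previous ones.
\begin{enumerate}
\item Equation \eqref{Fdot} can be written as
$\partial_\tau(e^{-B}\wedge F_\Sigma)=d_{\rg H}(e^{-B}\wedge\hat F)$. Thus
$d_{\rg H}(e^{-B}\wedge F_\Sigma)=e^{-B}\wedge d_{H_\Sigma}F_\Sigma$ is independent of $\tau$. It
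vanishes at $\tau=0$ by \eqref{constraints}. Now \eqref{RR} holds, and we may use
\eqref{noether}.

\item As $\cB_{ij}=0$, the first identity in \eqref{noether} gives
$\partial_\tau(\sqrt h\,\cB^{\tau i})=0$. Up to numerical factors, the two terms of
$\sqrt h\,\cB^{\tau i}$ are $\partial_j(\mu\,h^{jk}h^{il}\dot B_{kl})$ and
$\sqrt h\,(dx^i\wedge F_\Sigma)\cdot\hat F$. Both tend to zero, because $h^{-1}$ is bounded,
$\sqrt h=O(\tau^{-1})$, and $\mu$, $|F_\Sigma|$, $|\hat F|$ are $O(\tau)$. Hence $\cB_{MN}=0$.

\item The second identity is now $\nabla^M(\psi\,\cE_{MN})=0$. Since $\cE_{ij}=0$, its spatial
components read $\partial_\tau(\mu\,\cE_{\tau i})=0$. The limit \eqref{limit} vanishes by
\eqref{constraints}, so $\cE_{\tau i}=0$.

\item The time component then reads $\partial_\tau(\mu\,\cE_{\tau\tau})=0$. But
$\mu\,\cE_{\tau\tau}$ is an odd meromorphic function of $\tau$, so $\cE_{\tau\tau}=0$.
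\end{enumerate}

All field equations therefore hold for $\rho>0$. With the volume form
\[
\vol=\frac{e^s}{2\rho}\,d\rho\wedge\theta\wedge\vol_\gamma
\]
they are meromorphic identities in $\rho$, and so they hold for $\rho<0$ as well. There the
metric \eqref{normal} is real and Lorentzian, with $\theta$ timelike, and $\psi$ has the
opposite sign. Properties (i)--(iii) can be read off from \eqref{normal}.

By Section 4, any dual horizon with the given data yields an analytic solution of
\eqref{system} with $Y=0$ at $\tau=0$. It must coincide with the one just constructed. In
particular the solutions obtained in different charts agree on overlaps, and define a
solution near all of $\Sigma$.

\subsection{Summary of this section}

\begin{framed}
\noindent{\bf Theorem 2.} Let $\Sigma$ be a connected, oriented, analytic nine-manifold.
Consider analytic data consisting of a Riemannian metric $\sigma$, a unit one-form $\theta$
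with dual vector field $\rg Z$, a nowhere vanishing function $\rg w$, a three-form $\rg H$, and
a sum $\rg F$ of even (type-IIA) or odd (type-IIB) forms.

These are the data of a dual horizon if and only if they satisfy \eqref{constraints}. The
solution is unique near $\Sigma$, up to diffeomorphisms which fix $\Sigma$ pointwise, and has
the form \eqref{normal}. It solves the type-II equations where $\rho\,\rg w>0$ and the
type-II$^*$ equations where $\rho\,\rg w<0$.
\end{framed}

The data are limits of the fields on either side, so each side determines the other.

Locally the constraints can be solved completely. Choose coordinates with $\theta=dz$ and
$\rg Z=\partial_z$. Then $\sigma=dz^2+\rg\gamma_{ab}(z,x)dx^adx^b$ contains 36 arbitrary
functions. Writing $\rg H=db$ with $\iota_{\rg Z}b=0$ gives another 28. Next,
$\rg F=e^b\wedge dz\wedge c$, where $c$ is closed on each leaf. A closed $p$-form in eight
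dimensions contains $\binom7{p-1}$ free functions, and these add up to 64 for either parity.
Finally, $\rg w$ is obtained from its value on one leaf by an integration in $z$. The residual
gauge freedom involves only functions of eight variables. We are left with
\[
36+28+64=128
\]
free functions of nine variables, one for each bosonic degree of freedom. The solutions
\eqref{buscher}, by contrast, are independent of one coordinate.

Note also that $\theta\wedge\rg F=0$ forces the constant $F_{(0)}$ to vanish. Thus there are no
dual horizons at non-zero Romans mass.

\section{Behaviour of the solutions at the dual horizon}

\subsection{Curvature and string coupling}

From \eqref{normal} we have $\dot\phi=-1/\tau+O(\tau)$ and $\tr K=-1/\tau+O(\tau)$. Hence
$\nabla^2\phi=-2/\tau^2+O(1)$ and $|d\phi|^2=-1/\tau^2+O(1)$. Inserting this into $\cD=0$, and
continuing in $\rho$, we find on both sides of any dual horizon
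\begin{equation}\label{universal}
R=\frac2\rho+O(1)\;,\qquad e^\phi=\frac{1+O(\rho)}{\sqrt{|2\rho\,\rg w|}}\;.
\end{equation}
The singularity lies at proper time or distance $\sqrt{2|\rho|}$, and the dilaton travels an
infinite distance on the way. These are the properties on which the interpretation by
tensionless strings in \cite{MM} rests. They do not depend on any symmetry or choice of flux.

For the dual planar cosmology of \cite{MM}, with mass parameter $M$ and horizon at
$r_*=e^2/2M$, one has $\rho=r_*^2(r-r_*)/M$ to leading order. Then \eqref{universal} reproduces
the pole of the string frame Ricci scalar $4M^2/(r^2(2Mr-e^2))$ found there.

\subsection{Solutions without isometries}

We first show that a non-zero local Killing vector field of $g$ gives a non-zero local vector
field on $\Sigma$ which preserves $\sigma$ and $\theta$. Killing vector fields of an analytic
metric can be continued along paths \cite{Nomizu}, so we may assume that it is defined on a
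set $(0,\tau_0)\times V$ with $V\subset\Sigma$ open. Write it as $k\,\partial_\tau+X$. The
Killing equations are
\[
\dot k=0\;,\qquad\dot X=h^{-1}(dk,\cdot)\;,\qquad k\,\dot h+\mathcal{L}_Xh=0\;.
\]
By the first two, $X$ is analytic at $\tau=0$. The only term of order $\tau^{-3}$ in the third
is then $-2k\,\theta^2/\tau^3$, so $k=0$. Thus $X$ is independent of $\tau$ and preserves
$h^{-1}(\rho)$ for all $\rho$. It therefore preserves $\theta$ and $\sigma$. The same argument
applies on the other side, with $\rho=-\tau^2/2$.

Now take $\Sigma=T^9$, with $2\pi$-periodic coordinates $(z,x^1,\dots,x^8)$. Put
$v=\sum_{a=1}^8\sin x^a$ and
\begin{equation}\label{example}
\begin{gathered}
\sigma=dz^2+\big(dx^1+\varepsilon\,v\sin z\,dx^2\big)^2+\sum_{a=2}^8(dx^a)^2\;,\\
\theta=dz\;,\quad\rg w=1\;,\quad\rg H=0\;,\quad\rg F=q\,dz\wedge dx^1\wedge\dots\wedge dx^p\;,
\end{gathered}
\end{equation}
where $\varepsilon,q$ are constants, $p=1$ for type-IIA and $p=8$ for type-IIB. We have
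$\det\sigma=1$, and $S_\sigma\rg F$ and $\iota_{\rg Z}\rg F$ have different degrees. So
\eqref{constraints} holds. For $\varepsilon=q=0$ the solution is the T-dual of Misner space
times $T^8$.

Let $\varepsilon\neq0$. A local vector field which preserves $\theta$ and $\sigma$ commutes with
$\rg Z=\partial_z$. It has the form $c\,\partial_z+W$, with $c$ constant and
$W=W^a(x)\partial_a$, and it satisfies $c\,\partial_z\rg\gamma+\mathcal{L}_W\rg\gamma=0$, where
\[
\rg\gamma=\delta+2\varepsilon v\sin z\,dx^1dx^2+\varepsilon^2v^2\sin^2z\,(dx^2)^2\;.
\]
The functions $1,\sin z,\sin^2z,\cos z,\sin z\cos z$ are linearly independent on any interval.
The coefficient of $\cos z$ gives $c=0$. The coefficient of $1$ gives
$\mathcal{L}_W\delta=0$, so the $W^a$ are affine functions. The $\delta$-trace of the
coefficient of $\sin^2z$ gives $W(v^2)=0$, and hence $\sum_aW^a\cos x^a=0$. For affine $W^a$
this forces $W=0$.

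\begin{framed}
\noindent{\bf Theorem 3.} For every $\varepsilon\neq0$ and every $q$, the data \eqref{example}
define a solution with a compact dual horizon, whose string frame metric has no non-zero local
Killing vector field on either side.
\end{framed}

As $\Sigma$ is compact, the region $0<\tau<\tau_0$ is globally hyperbolic. With time directed
towards $\tau=0$, it is a Cauchy development of regular type-II initial data on $T^9$. These
data have no continuous symmetry, reach the interface in finite proper time, and continue to a
type-II$^*$ solution.

Generalized geometry suggests why rigidity fails. T-duality exchanges the vector field which
generates a horizon for a closed one-form, whose role is played here by $\theta$. Invariance
under a vector field restricts all fields, whereas a closed one-form generates a trivial
$B$-field gauge transformation.

What survives is a topological condition: {\em a closed, connected, oriented nine-manifold is a
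dual horizon with single-valued $\theta$ if and only if it fibres over the circle.} Necessity
is Tischler's theorem \cite{Tischler}, according to which a closed manifold with a nowhere
vanishing closed one-form fibres over $S^1$.

Conversely, take a fibration with connected fibre. By \cite{Moser} its monodromy can be chosen
to preserve a volume form. This gives a closed one-form $\theta$ and a closed eight-form
$\Omega$ with $\theta\wedge\Omega>0$. Both can be taken analytic: decompose them into harmonic
and exact parts with respect to an analytic metric, and approximate the potentials in $C^1$ by
analytic forms \cite{Morrey}. Define $\rg Z$ by $\iota_{\rg Z}\Omega=0$ and $\theta(\rg Z)=1$.
Choose an analytic $\sigma$ for which $\rg Z$ is dual to $\theta$, and set
$\rg w\,\vol_\sigma=\theta\wedge\Omega$. Then
$\mathrm{div}_\sigma(\rg w\rg Z)\,\vol_\sigma=d\Omega=0$, and \eqref{constraints} holds with
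$\rg H=\rg F=0$.

\subsection{Probing the dual horizon with strings}

Following the idea of \cite{MPP}, we add a singular pure gauge term to the $B$-field. Let
$B_{\rm reg}$ be a local analytic potential for $H$. Since $d\theta=0$,
\[
B_{\rm tot}=B_{\rm reg}+\frac{\theta\wedge d\rho}{2\rho}
\]
is also a potential for $H$ away from $\Sigma$. Consider a string $X(t,\ell)$ of unit tension
in conformal gauge, with momentum $\Pi$ and $X'=\partial_\ell X$. Its Hamiltonian density
\[
\cH=\tfrac12\,g^{-1}(\Pi-B_{\rm tot}X',\Pi-B_{\rm tot}X')+\tfrac12\,g(X',X')
\]
is one half of the generalized metric, evaluated on $(X',\Pi)$. Put $p=\Pi-B_{\rm reg}X'$,
$p_Z=p(Z)$ and $z'=\theta(X')$. Inserting \eqref{normal} gives
\begin{align}
2\cH={}&-2p_\rho z'-2e^{-2s}p_Z\rho'+2\rho\,\big(e^{-2s}p_Z^2-p_\rho^2\big)
+\gamma^{ab}p_ap_b+\gamma_{ab}\,e^a(X')e^b(X')\nonumber\\
&+\frac{e^{2s}-1}{2\rho}\,z'^2+\frac{e^{-2s}-1}{2\rho}\,\rho'^2\;.\label{ham}
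\end{align}
Since $s=O(\rho)$, the generalized metric is analytic at every dual horizon. The duality
invariant density $\psi\,\vol$ is analytic and non-zero by (iii). The R-R spinor
$e^{-B_{\rm tot}}\wedge F$ is analytic too, because $\theta\wedge\rg F=0$.

In the variables $(X,X',p)$ Hamilton's equations form an analytic first order system, which
depends on $B_{\rm reg}$ only through $H$. As initial data take any analytic loop in $\Sigma$
along which $z'$ has no zero, and any analytic tangential momentum with $p(X')=0$. By
\eqref{ham}, the constraint $\cH=0$ is linear in $p_\rho$ and determines it. The
Cauchy-Kovalevskaya theorem gives a unique analytic solution for small $|t|$, and
\[
\partial_t\rho\,\big|_{t=0}=\frac{\partial\cH}{\partial p_\rho}\Big|_{t=0}=-z'\neq0\;.
\]
The conservation laws $(\partial_t\mp\partial_\ell)(\cH\pm p(X'))=0$ hold for $\rho\neq0$, and
hence everywhere, so the Virasoro constraints are preserved. We obtain a classical string which
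winds in the direction of $\theta$ and passes between the type-II and type-II$^*$ regions in
finite worldsheet time. The sign of $z'$ decides the direction of crossing. Reversing the sign
of the singular term in $B_{\rm tot}$, which does not change the equations away from $\Sigma$,
reverses this correlation.

\section{Conclusions and Outlook}

We have classified the analytic solutions of type-II supergravity near a dual horizon. This
class contains the T-duals of all analytic non-extremal type-II Killing horizons, but is much
larger, since its data depend freely on all nine coordinates of the interface. Within this
class the continuation from type-II to type-II$^*$ exists and is unique. It is regular in the
variables of generalized geometry, it can be followed by classical strings, and it needs no
isometry. At the level of classical supergravity this answers the question about continuation
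raised in \cite{MM}.

Three questions remain open.
\begin{enumerate}
\item By \eqref{universal}, curvature and coupling are large near $\Sigma$. Whether the
transition survives in string theory depends on corrections which we have not studied.
\item General Cauchy data contain $2\times128$ free functions, twice as many as the data of a
dual horizon. By this count the transitions are not generic, and we make no claim about their
stability. Our proofs also rely on analyticity.
\item Our solutions are local in $\rho$. It would be interesting to know how far the solutions
without isometries extend, and whether they play a role in relating type-II cosmologies to
type-II$^*$ black holes, as proposed in Section 6 of \cite{MM}.
\end{enumerate}

\appendix
\section{Details of selected computations}

\subsection{Details for the singular Cauchy-Kovalevskaya theorem}\label{app:fuchs}

The term of first order in $\tau$ of any solution is $Y_1=(1-J)^{-1}\cG(0,x,0,0)$. Substituting
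$Y=\tau(Y_1+W)$, with $W(0,x)=0$, turns \eqref{fuchs} into
\[
(\tau\partial_\tau+1-J(x))\,W=\tau\,\tilde\cG(\tau,x,W,\partial_xW)\;,
\]
where $\tilde\cG$ is analytic. For $W=\sum_{k\geq1}W_k(x)\tau^k$ this reads
\[
k\,W_k=k\,(k+1-J)^{-1}\,[\tilde\cG]_{k-1}\;.
\]
The coefficient $[\tilde\cG]_{k-1}$ of $\tau^{k-1}$ involves only $W_1,\dots,W_{k-1}$ and their
derivatives. Thus there is exactly one formal solution.

On a small complex polydisc the matrices $k(k+1-J(x))^{-1}$ are holomorphic and bounded
uniformly in $k$. By Cauchy's estimates they have a common convergent majorant
$\mathcal{M}(x)$. Let $\hat\cG$ be a convergent majorant of $\tilde\cG$. By induction on $k$,
the series $W$ is majorized by the solution of
\[
\partial_\tau\hat W=\mathcal{M}(x)\,\hat\cG(\tau,x,\hat W,\partial_x\hat W)\;,\qquad
\hat W(0,x)=0\;.
\]
This converges by the ordinary Cauchy-Kovalevskaya theorem.

\subsection{Details for the normal coordinate}\label{app:gauss}

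Let $\lambda$ be an analytic function with a simple zero along $\Sigma$. By (ii),
$g^{-1}(d\lambda,\cdot)=\lambda V$, where $V$ is analytic and $V(\lambda)\neq0$ on $\Sigma$.
Multiplying $\lambda$ by a function $c$ multiplies $V(\lambda)|_\Sigma$ by $c$, so we can arrange
that $V(\lambda)=-2$ on $\Sigma$. In coordinates $x^i$ which are constant along $V$,
\[
g^{-1}=-2\lambda\,a\,\partial_\lambda^2+g^{ij}\partial_i\partial_j\;,\qquad a|_\Sigma=1\;.
\]
The function $\rho$ must have the same normalization, so $\rho=\lambda e^y$ with $y=0$ on
$\Sigma$. The equation $|d\rho|^2=-2\rho$ becomes
\[
a\,(1+\lambda\partial_\lambda y)^2=e^{-y}+\tfrac12\lambda\,g^{ij}\partial_iy\,\partial_jy\;.
\]
Taking the square root gives $\lambda\partial_\lambda y=e^{-y/2}-1+\lambda\,\cG$ with $\cG$
analytic. The Lemma applies with $J=-\frac12$. The local solutions are unique and therefore fit
together.

\subsection{A check of the evolution equations}

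The T-dual of the Schwarzschild solution of unit radius, times $\mathbb{R}^6$, is
\[
g=\frac{-dt^2+dr^2}{f}+r^2d\Omega_2^2+ds^2(\mathbb{R}^6)\;,\qquad\psi=-f\;,\qquad f=1-\frac1r\;.
\]
For $r<1$ one finds $r=1-\tau^2/4-\tau^4/48+\dots$. To order $\tau^2$ this gives $s=-\tau^2/6$,
$u-\rg u=-\tau^2/3$, and $\gamma=(1-\tau^2/2)\,d\Omega_2^2$ along the sphere. At $\tau=0$,
\[
\ddot s+\frac{\dot s-\dot u}\tau=0\;,\qquad
2\Big(\ddot u+\frac{\dot u-\dot s}\tau\Big)=-2\;,\qquad
\frac12\gamma^{-1}\Big(\ddot\gamma+\frac{\dot\gamma}\tau\Big)=-1\;.
\]
These cancel $\mathrm{Ric}(h)^0{}_0=0$, $R(h)=2$ and the unit Ricci curvature of the sphere, as
required by \eqref{Eij} and \eqref{Dil}.

\end{document}
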